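\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}{Problem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\gr}{\operatorname{gr}}
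\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Point loci, double points, and Hilbert schemes]{Point loci, double points, \\ and Hilbert schemes of normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when every finite subscheme of a normal complex surface $S$ is a limit of finite sets of points, or equivalently, when all of the Hilbert schemes $\Hilb_d(S)$ are irreducible. This is known when $S$ has du Val singularities, and Jelisiejew asked whether it fails for every other normal surface. We answer this question in the negative: $\Hilb_d(S)$ is irreducible for all $d$ whenever the singularities of $S$ have multiplicity two.

In the other direction, we prove that $\Hilb_d(S)$ is reducible for large $d$ as soon as one singularity of $S$ is not a hypersurface singularity. We also give reducible examples among hypersurface singularities of multiplicity three and four.

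As an application, we show that every finite local algebra whose Hilbert function $H$ satisfies $H(1)\leq 3$ and $H(2)\leq 5$ is smoothable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Our aim is to locate the boundary between two behaviors of the Hilbert scheme of points on a singular surface. On a mildly singular surface, every finite subscheme is a limit of finite sets of points, just as on a smooth surface. On a sufficiently singular surface there are too many finite subschemes for this to hold. The du Val singularities have been the natural candidate for the boundary. We show that the first behavior extends to all normal double points, and that it never extends beyond hypersurface singularities.

Throughout, a \emph{normal surface} is an irreducible normal quasi-projective surface $S$ over $\bC$, and $\Hilb_d(S)$ is the Hilbert scheme of its subschemes of length $d$. Irreducibility refers to the underlying topological space. The following results on irreducibility are known.
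\begin{itemize}
\item If $S$ is smooth, then $\Hilb_d(S)$ is irreducible for all $d$, by Fogarty~\cite{Fogarty}.
\item The same holds if $S$ has du Val singularities, by Zheng~\cite{Zheng} and by Craw, Gammelgaard, Gyenge, and Szendr\H{o}i~\cite{CGGS}. See Craw and Yamagishi~\cite{CY} for recent work on these Hilbert schemes.
\end{itemize}
The known results on reducibility grew out of Iarrobino's dimension count~\cite{Iarrobino} and out of the nonsmoothable schemes of length $8$ in $\bA^4$, see~\cite{CEVV}.
\begin{itemize}
\item Mir\'o-Roig and Pons-Llopis~\cite{MRPL} proved reducibility for large $d$ on cones over curves of degree greater than $4$.
\item Reducibility holds for large $d$ if $S$ has a point of multiplicity at least $5$, see Graffeo and Lella~\cite{GL} and~\cite[\S2.2]{Jelisiejew}.
\item If $S$ is the cone over the twisted cubic, then $\Hilb_8(S)$ is reducible~\cite[Section 5]{GL}.
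\end{itemize}
The 2026 version of Jelisiejew's problem list records the following question as open.

\begin{question}[{\cite[\S2.2]{Jelisiejew}}]\label{q:Main}
Let $S$ be a normal surface with a singularity that is not du Val. Must $\Hilb_d(S)$ be reducible for some $d$?
\end{question}

A \emph{double point} is a point of multiplicity two. The normal double points are the singularities $x^2=f(y,z)$, where $f$ is a squarefree power series of order at least two. They include the du Val singularities, but most of them are not du Val. Examples are $x^2+y^3+z^6=0$, $x^2+y^3+z^7=0$, and $x^2+y^m+z^m=0$ for $m\geq 4$. We prove the following.
\begin{itemize}
\item If every singular point of $S$ is a double point, then $\Hilb_d(S)$ is irreducible for all $d$ (see Theorem~\ref{thm:Double}). Hence the answer to Question~\ref{q:Main} is no.
\item If some point of $S$ has embedding dimension at least $4$, then $\Hilb_d(S)$ is reducible for all large $d$ (see Theorem~\ref{thm:Reducible}). In particular, Question~\ref{q:Main} has a positive answer for all non-Gorenstein singularities, and so for all rational singularities that are not du Val.
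\item The surfaces $x^3+y^9+z^9=0$ and $x^4+y^8+z^8=0$ have reducible Hilbert schemes (see Theorem~\ref{thm:Reducible}). Thus the first result does not extend to multiplicity three.
\item A finite subscheme of $\bA^3$ supported at one point is smoothable if its ideal contains an element of order at most $2$ (see Corollary~\ref{cor:Algebras}). This fails for order $3$ (see Proposition~\ref{prop:OrderThree}).
\end{itemize}
Hypersurface singularities of multiplicity three and four are the only ones that these results do not classify completely.

Our strategy resembles Griffin's treatment of the rings $R_{n,\lambda,s}$ in~\cite[Section 3]{Griffin}, which extends work of Garsia and Procesi~\cite{GP}. To show that such a ring is the limit of a finite point locus, Griffin traps its dimension between two bounds. The point locus gives the lower bound. The upper bound comes from slicing the ring by the powers of the last variable, since each layer is governed by a ring in fewer variables. We bound the dimension of a family of ideals, rather than the dimension of one ring. Point loci in an ambient threefold bound the dimension of a component of $\Hilb_d(S)$ from below. Slicing a double point $x^2=f(y,z)$ by the powers of $x$ gives two planar layers, and these bound the dimension from above. For a nonsmoothable component the two bounds are incompatible.

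The individual estimates have several sources. Adding one point through the projectivization of the universal ideal, and stratifying by the dimension of the socle, are techniques of Ellingsrud and Str\o mme~\cite{ES} and Ellingsrud and Lehn~\cite{EL} for smooth surfaces. The count in Subsection~\ref{subsec:Count} is a weighted form of Iarrobino's~\cite{Iarrobino}. To our knowledge, the comparison of an ideal with its conjugate in Subsection~\ref{subsec:Layers} and the obstruction in Proposition~\ref{prop:NonGor} are new.

Section~\ref{sec:Background} collects the facts we use. In Section~\ref{sec:Double}, we prove irreducibility for double points. In Section~\ref{sec:Reducible}, we prove the reducibility results. In Section~\ref{sec:Applications}, we give applications to finite algebras and to associated graded ideals of point loci. Section~\ref{sec:Final} lists the problems that remain.

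\section{Background}\label{sec:Background}

\subsection{Point loci and smoothable schemes}

Let $Y$ be an irreducible quasi-projective variety. A \emph{point locus} in $Y$ is a finite set of smooth points. The point loci of size $d$ form an irreducible open subset of $\Hilb_d(Y)$ of dimension $d\dim Y$. We denote its closure, with the reduced structure, by $\Hilb^{\sm}_d(Y)$, and we call the members of this closure \emph{smoothable in $Y$}. Thus $\Hilb_d(Y)$ is irreducible if and only if every subscheme of length $d$ is smoothable in $Y$.

Let $\Hilb_d(Y,p)$ be the closed set of schemes supported at $p$. We identify its points with the ideals of colength $d$ in the completed local ring of $Y$ at $p$. We write $\ell(M)$ for the length of a module $M$. We use three standard facts.
\begin{itemize}
\item[(H1)] Taking the union of two disjoint schemes is an \'etale map of Hilbert schemes. Hence a disjoint union is smoothable in $Y$ if and only if both of its parts are. In particular, if $\Hilb_d(Y)$ is reducible, then so is $\Hilb_{d+1}(Y)$.
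\item[(H2)] A finite scheme in the smooth locus of a surface is smoothable in that surface~\cite{Fogarty}.
\item[(H3)] A finite scheme that is smoothable in some variety is smoothable in every smooth variety containing it~\cite{BJ}. A scheme of length at most $7$ is smoothable in every smooth variety containing it~\cite{Mazzola,CEVV}.
\end{itemize}
We also need the following test in length $8$.

\begin{theorem}[\cite{CEVV}]\label{thm:Pfaffian}
Let $W$ be a $7$-dimensional space of quadratic forms in $x_1,\dots,x_4$, and let $M_1,M_2,M_3$ be a basis of the symmetric $4\times 4$ matrices that annihilate $W$ under the trace pairing. If the block matrix
\begin{align}\label{eq:Skew}
\Omega(M_1,M_2,M_3)\coloneqq\begin{pmatrix}0&M_1&-M_2\\-M_1&0&M_3\\M_2&-M_3&0\end{pmatrix}
\end{align}
is invertible, then the scheme defined by $(W)+(x_1,\dots,x_4)^3$ is not smoothable in $\bA^4$.
\end{theorem}

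\subsection{Normal surface singularities}\label{subsec:Singularities}

See~\cite{BH} for the commutative algebra used here. Let $(R,\fm)$ be the local ring of a normal surface at a point, or its completion. Let $e$ be its multiplicity and $n$ its embedding dimension. The ring $R$ is Cohen--Macaulay, and $\ell(\fm^k/\fm^{k+1})=ek+O(1)$. The quotient of $R$ by two general elements of $\fm$ has length $e$ and embedding dimension $n-2$. Hence $e\geq n-1$.

The canonical module $\omega$ of $R$ has rank one and depth two. We have
\begin{align}\label{eq:Type}
\ell(\Ext^2_R(\bC,\omega))=1,\qquad r(R)\coloneqq\ell(\Ext^2_R(\bC,R))\geq 1,
\end{align}
and $R$ is Gorenstein if and only if $r(R)=1$.

From now on, let $A\coloneqq\bC[[y,z]]$, with maximal ideal $\fn$. A double point has $n=3$. By Weierstrass preparation and completing the square, its completed local ring is
\begin{align}\label{eq:Double}
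R=A[x]/(x^2-f)=A\oplus Ax,\qquad f\in\fn^2.
\end{align}

\subsection{Submodules of finite colength}

For an $A$-module $M$ of finite length, let
\begin{align}
s(M)\coloneqq\dim_\bC\Hom_A(\bC,M)
\end{align}
be the dimension of its socle over $A$. The submodules $K\subseteq A^r$ of colength $d$ contain $\fn^dA^r$, and they form a closed subset of a Grassmannian. Let $\cQ^r_{d,s}$ be the locally closed subset on which $s(A^r/K)=s$.

For $K\in\cQ^r_{d,s}$, we have $\dim\Tor_1^A(K,\bC)=\dim\Tor_2^A(A^r/K,\bC)=s$. Since $K$ has rank $r$ and projective dimension at most one, it follows that
\begin{align}\label{eq:Generators}
\dim_\bC K/\fn K=r+s.
\end{align}
We use twice the following inequality for nonnegative integers $k$ and $t$,
\begin{align}\label{eq:Binomial}
kt-\binom{t+1}{2}\leq\binom{k}{2}.
\end{align}
It holds because the difference of the two sides is $(t-k)(t-k+1)/2$. The next lemma is in the spirit of~\cite{ES,EL}.

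\begin{lemma}\label{lem:Quot}
We have $\dim\cQ^r_{d,s}\leq rd-\binom{s+1}{2}$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then only $s=0$ occurs, and $\cQ^r_{0,0}$ is a point. If $d>0$, then $s>0$. Send $K\in\cQ^r_{d,s}$ to $K^+=\{v\in A^r:\fn v\subseteq K\}$, which lies in $\cQ^r_{d-s,t}$ for some $t$. Since $\fn K^+\subseteq K\subseteq K^+$, the module $K$ is determined by $K^+$ and a subspace of codimension $s$ in $K^+/\fn K^+$. By~\eqref{eq:Generators} and induction, the modules $K$ with a given value of $t$ form a set of dimension at most
\[
r(d-s)-\binom{t+1}{2}+s(r+t-s).
\]
By~\eqref{eq:Binomial}, this is at most $rd+\binom{s}{2}-s^2=rd-\binom{s+1}{2}$.
\end{proof}

\section{Irreducibility for double points}\label{sec:Double}

\begin{theorem}\label{thm:Double}
Let $S$ be a normal surface all of whose singular points are double points. Then $\Hilb_d(S)$ is irreducible of dimension $2d$ for every $d$.
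\end{theorem}

The proof has three steps. In Lemma~\ref{lem:Lower}, we bound from below the dimension of a component supported at a double point. In Lemma~\ref{lem:Upper}, we give an upper bound which improves as the ideals move away from the direct sums of two layers. In Lemma~\ref{lem:Split}, we count the ideals that are close to such direct sums.

In this section, $p$ is a double point of $S$, and $(R,\fm)$ is its completed local ring, written as in~\eqref{eq:Double}. We regard $\Hilb_d(S,p)$ as a closed set of $A$-submodules of $R=A^2$.

\subsection{A lower bound from point loci}

\begin{lemma}\label{lem:Lower}
Let $d\geq 2$, and suppose that every subscheme of $S$ of length $d-1$ is smoothable in $S$. Let $C$ be an irreducible component of $\Hilb_d(S)$ contained in $\Hilb_d(S,p)$, and let $s$ be the value of $s(R/I)$ for general $I\in C$. Then
\begin{align}
\dim C\geq 2d-2s.
\end{align}
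If moreover $d\leq 7$, then $\dim C\geq 2d$.
\end{lemma}

\begin{proof}
For a scheme $Z$ supported at $p$, let $\sigma(Z)$ be the dimension of the socle of $\cO_Z$ over $R$. Note that $\sigma(Z)\leq s(\cO_Z)$. Let $C^\circ$ be a dense open subset of $C$ which meets no other component and on which $\sigma(Z)=\sigma$ and $s(\cO_Z)=s$ are constant. Then $C^\circ$ is open in $\Hilb_d(S)$. Fix $Z\in C^\circ$.

After shrinking $S$ around $p$, we may assume that $S$ is defined by one equation $h=0$ in a smooth irreducible affine threefold $X$. The function $h$ gives a section of the tautological bundle of rank $d$ on $\Hilb_d(X)$, and the zero locus of this section is $\Hilb_d(S)$. If $d\leq 7$, then $Z\in\Hilb^{\sm}_d(X)$ by (H3). Krull's principal ideal theorem then gives $\dim C\geq 3d-d=2d$. This proves the last assertion.

For general $d$, choose a subscheme $Z'\subset Z$ of length $d-1$. It is smoothable in $S$, so it is a point of $H'\coloneqq\Hilb^{\sm}_{d-1}(X)$. Applying $\Hom_A(\bC,-)$ to $0\to\bC\to\cO_Z\to\cO_{Z'}\to 0$ and using $\dim\Ext^1_A(\bC,\bC)=2$, we obtain
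\begin{align}\label{eq:SocleJump}
\sigma(Z')\leq s(\cO_{Z'})\leq s-1+2=s+1.
\end{align}

Let $\cI$ be the universal ideal sheaf on $H'\times X$, and let $\bP(\cI)$ be its scheme of rank one quotients. The points of $\bP(\cI)$ are the triples $(W',q,W)$ with $W'\in H'$, $W'\subset W$, and $I_{W'}/I_W\cong\bC_q$. Sending a triple to $W$ is a morphism $\bP(\cI)\to\Hilb_d(X)$, as in~\cite{EL}.

Let $1,\beta_1,\beta_2,\beta_3$ be the Betti numbers of $\cO_{Z'}$ over the regular local ring $\cO_{X,p}$. Then
\[
\beta_3=\sigma(Z'),\qquad 1-\beta_1+\beta_2-\beta_3=0.
\]
Since $\cI$ is flat over $H'$, a minimal presentation of $I_{Z'}$ lifts to a presentation of $\cI$ near $(Z',p)$ with $\beta_1$ generators and $\beta_2$ relations. Over a neighborhood of $(Z',p)$, the scheme $\bP(\cI)$ is therefore cut out of the irreducible variety $H'\times X\times\bP^{\beta_1-1}$ by $\beta_2$ equations. The condition $W\subset S$ is given by $d$ further equations. Hence the closed set $N\subseteq\bP(\cI)$ of triples with $W\subset S$ has dimension at least
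\[
3d+(\beta_1-1)-\beta_2-d=2d-\sigma(Z')
\]
at the point $(Z',p,Z)$.

On the other hand, the preimage of $C^\circ$ is an open neighborhood of this point in $N$. For $W\in C^\circ$, a triple over $W$ has $q=p$ and is determined by a line in the socle of $\cO_W$. So this neighborhood has dimension at most $\dim C+\sigma-1$. By~\eqref{eq:SocleJump} and $\sigma\leq s$,
\[
\dim C\geq 2d-\sigma(Z')-\sigma+1\geq 2d-2s.\qedhere
\]
\end{proof}

\subsection{Layers and conjugate ideals}\label{subsec:Layers}

Let $\tau$ be the involution $a+bx\mapsto a-bx$ of $R$. An ideal is stable under $\tau$ if and only if it is the direct sum $J_0\oplus J_1x$ of two layers, where $J_0$ and $J_1$ are ideals of $A$. The following number measures how far an ideal is from having this form.

\begin{definition}
For an ideal $I\subseteq R$ of finite colength, let
\begin{align}
\lambda(I)\coloneqq\ell\bigl(R/(I:\tau I)\bigr),\qquad\text{where } (I:\tau I)=\{r\in R: r\,\tau(I)\subseteq I\}.
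\end{align}
\end{definition}

Thus $\lambda(I)=0$ if and only if $\tau I=I$, and $\lambda(I)\leq 1$ if and only if $\fm\,\tau(I)\subseteq I$.

\begin{lemma}\label{lem:Upper}
Let $C^\circ\subseteq\Hilb_d(S,p)$ be an irreducible locally closed set on which $s(R/I)=s$ is constant. For every $I\in C^\circ$, we have
\begin{align}
\dim C^\circ\leq 2d-\binom{s+1}{2}-\lambda(I).
\end{align}
\end{lemma}

\begin{proof}
The connected algebraic group $G=\mathrm{GL}_2(A/\fn^d)$ of $A$-linear automorphisms of $R/\fn^dR$ acts on $\cQ^2_{d,s}$. Consider the action map
\[
\alpha:G\times C^\circ\to\cQ^2_{d,s}.
\]
View $x$ as the $A$-linear operator of multiplication by $x$. If $gI'=I$ with $I'\in C^\circ$, then $I'$ is stable under $x$, so $I$ is stable under $gxg^{-1}$. Hence projection to $G$ embeds the fiber $\alpha^{-1}(I)$ in the closed subscheme
\[
\Gamma=\{g\in G: gxg^{-1}(I)\subseteq I\}.
\]
The tangent space to $\Gamma$ at the identity consists of the $A$-linear endomorphisms $\xi$ of $R/\fn^dR$ such that $[\xi,x](I)\subseteq I$.

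We compute this commutator. Put $r=\xi(x)-x\,\xi(1)$. Then $[\xi,x](1)=r$, and
\[
[\xi,x](x)=f\,\xi(1)-x\,\xi(x)=-xr.
\]
Therefore $[\xi,x]=r\tau$. As $\xi$ varies, $r$ takes every value in $R/\fn^dR$. So the tangent space is defined by the condition $r\in(I:\tau I)$, and it has codimension $\lambda(I)$.

It follows that $\alpha^{-1}(I)$ has dimension at most $\dim G-\lambda(I)$ at the point $(1,I)$. By the theorem on the dimension of fibers,
\[
\dim G+\dim C^\circ\leq\dim\cQ^2_{d,s}+\dim G-\lambda(I).
\]
Lemma~\ref{lem:Quot} with $r=2$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:Split}
The set of $I\in\Hilb_d(S,p)$ with $\lambda(I)\leq 1$ has dimension at most $d$.
\end{lemma}

\begin{proof}
Given such an ideal $I$, let $I^+=I+\tau I$. This ideal is stable under $\tau$, so $I^+=J_0\oplus J_1x$ for ideals $J_i\in\cQ^1_{d_i,t_i}$ of $A$. Let $k=\ell(I^+/I)$, so that $d_0+d_1=d-k$. There are finitely many possibilities for the integers $k,d_i,t_i$, and we fix them.

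Since $\fm\,\tau(I)\subseteq I$, we have $\fn I^+\subseteq I$. Thus $I$ is determined by the two layers $J_0,J_1$ and a subspace of codimension $k$ in $I^+/\fn I^+$. By~\eqref{eq:Generators}, this vector space has dimension $t_0+t_1+2$. By Lemma~\ref{lem:Quot} with $r=1$, these data form a set of dimension at most
\[
(d-k)-\binom{t_0+1}{2}-\binom{t_1+1}{2}+k(t_0+t_1+2-k).
\]
Applying~\eqref{eq:Binomial} to $t_0$ and to $t_1$, we see that this is at most
\[
(d-k)+2\binom{k}{2}+k(2-k)=d.\qedhere
\]
\end{proof}

\subsection{Comparing the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:Double}]
Suppose that $\Hilb_d(S)$ is reducible, with $d$ minimal. Then $d\geq 2$. By (H1) and minimality, a nonsmoothable scheme of length $d$ is supported at one point, and by (H2) this point is singular. Let $C$ be a component other than $\Hilb^{\sm}_d(S)$. Since $S$ has finitely many singular points, $C\subseteq\Hilb_d(S,p)$ for one of them. Let $C^\circ$ be a dense open subset of $C$ on which $s(R/I)$ takes a constant value $s\geq 1$.

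By Lemmas~\ref{lem:Lower} and~\ref{lem:Upper}, every $I\in C^\circ$ satisfies
\begin{align}\label{eq:Sandwich}
2d-2s\leq\dim C\leq 2d-\binom{s+1}{2}-\lambda(I).
\end{align}
Hence $0\leq\lambda(I)\leq 2s-\binom{s+1}{2}$. The last expression equals $1,1,0$ for $s=1,2,3$, and it is negative for $s\geq 4$. So $s\leq 3$, and $\lambda(I)\leq 1$ for all $I\in C^\circ$.

Lemma~\ref{lem:Split} now gives $2d-2s\leq\dim C\leq d$, so that $d\leq 6$. Then $\dim C\geq 2d$ by the last assertion of Lemma~\ref{lem:Lower}. This contradicts the upper bound in~\eqref{eq:Sandwich}.
\end{proof}

\section{Canonical modules and weighted filtrations}\label{sec:Reducible}

We now turn to singularities which force $\Hilb_d(S)$ to be reducible.

\begin{theorem}\label{thm:Reducible}
Let $p$ be a point of a normal surface $S$, of multiplicity $e$. Then $\Hilb_d(S)$ is reducible for all large $d$ in each of the following cases.
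\begin{enumerate}
\item[(a)] The embedding dimension at $p$ is at least $4$.
\item[(b)] We have $e\geq 5$.
\item[(c)] The completed local ring at $p$ is $A[x]/(x^e+a_1x^{e-1}+\dots+a_e)$, where $a_i\in\fn^{iw}$ for all $i$, and $(e,w)$ is $(3,3)$ or $(4,2)$.
\end{enumerate}
\end{theorem}

Part (b) is known, as we recalled in the Introduction. We reprove it because it comes from the same count as part (c) and is used in part (a). By (H1), it suffices in each case to find one nonsmoothable scheme.

\subsection{Non-Gorenstein points}

In this subsection, $(R,\fm)$ is the local ring $\cO_{S,p}$ and $U=\Spec R\setminus\{\fm\}$. We use a semicontinuous invariant to obstruct smoothability. Other invariants of this kind appear in~\cite{EV}.

\begin{lemma}\label{lem:Semicontinuity}
If $I\subset R$ is an $\fm$-primary ideal and $\Spec R/I$ is smoothable in $S$, then $\ell(\omega/I\omega)\geq\ell(R/I)$.
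\end{lemma}

\begin{proof}
Pull the canonical sheaf $\omega_S$ back to the universal subscheme and push it forward to $\Hilb_d(S)$. This gives a coherent sheaf whose fiber at $Z$ is $H^0(\omega_S\otimes\cO_Z)$. The fiber has dimension $d$ at every point locus. By upper semicontinuity, it has dimension at least $d$ on $\Hilb^{\sm}_d(S)$.
\end{proof}

For a bounded complex $P$ with homology of finite length, let $\chi(P)=\sum_i(-1)^i\ell(H_i(P))$. The next lemma is a form of Foxby's vanishing theorem~\cite{Foxby}.

\begin{lemma}\label{lem:Euler}
Let $P$ be a bounded complex of finite free $R$-modules which is exact on $U$. Then $\chi(P\otimes\omega)=\chi(P)$.
\end{lemma}

\begin{proof}
The function $M\mapsto\chi(P\otimes M)$ is additive on short exact sequences of finitely generated modules. Since $\omega$ is isomorphic to a nonzero ideal, it suffices to show that this function vanishes on $R/\fp$ for every nonzero prime $\fp$. It vanishes on $R/\fm$, because the alternating sum of the ranks in $P$ is zero.

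Let $\fp$ have height one, and let $D$ be the normalization of $R/\fp$. Then $D/(R/\fp)$ has finite length, so we may replace $R/\fp$ by $D$. Choose bases for the terms of $P$. The determinant $\Delta$ of the exact complex $P|_U$ is a unit on $U$, and its formation commutes with base change~\cite{KM}. Since $R$ is normal, $\Delta$ is a unit of $R$. The ring $D$ is a semilocal principal ideal domain. So $\chi(P\otimes D)$ is, up to sign, the sum of the valuations of $\Delta$ at the maximal ideals of $D$, and this sum is zero.
\end{proof}

\begin{proposition}\label{prop:NonGor}
If $R$ is not Gorenstein, then there is an $\fm$-primary ideal $I$ with
\begin{align}
\ell(\omega/I\omega)=\ell(R/I)-r(R)+1<\ell(R/I).
\end{align}
In particular, $\Spec R/I$ is not smoothable in $S$.
\end{proposition}

\begin{proof}
Choose an exact sequence $0\to N\to R^n\to\fm\to 0$. On $U$, it becomes an exact sequence of vector bundles
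\begin{align}\label{eq:First}
0\to\cN\to\cO_U^n\to\cO_U\to 0,
\end{align}
so $\cN$ has rank $n-1$ and trivial determinant.

We next use the construction of Bourbaki sequences. Extend $N$ to a coherent sheaf on an affine neighborhood $V$ of $p$ which is locally free on $V\setminus\{p\}$, and choose a finite-dimensional space $E$ of sections generating it. At each point of $V\setminus\{p\}$, the tuples in $E^n$ which fail to span the fiber have codimension two. So a general tuple fails to span at only finitely many points, and it gives a surjection $\cO_U^n\to\cN$. The kernel is a line bundle, which is trivial because $\det\cN$ is trivial. Dualizing, we obtain
\begin{align}\label{eq:Second}
0\to\cN^\vee\to\cO_U^n\to\cO_U\to 0.
\end{align}
Splice the dual of~\eqref{eq:First} with~\eqref{eq:Second} and take global sections. Since $\Gamma(U,\cO_U)=R$, this gives a complex
\[
P:\quad 0\to R\to R^n\to R^n\to R\to 0
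\]
in homological degrees $3,2,1,0$, which is exact on $U$. Let $I$ be the image of its last map.

Let $M$ be $R$ or $\omega$. Both $M$ and $\Hom_R(N,M)$ have depth two, so they equal their modules of sections over $U$. By~\eqref{eq:Second}, the kernel of the last map $M^n\to M$ of $P\otimes M$ is $\Hom_R(N,M)$. Applying $\Hom_R(-,M)$ to $0\to N\to R^n\to\fm\to 0$ gives the exact sequence
\[
0\to M\to M^n\to\Hom_R(N,M)\to\Ext^2_R(\bC,M)\to 0.
\]
Therefore $H_0(P\otimes M)=M/IM$ and $H_1(P\otimes M)=\Ext^2_R(\bC,M)$, and there is no other homology. By~\eqref{eq:Type} and Lemma~\ref{lem:Euler},
\[
\ell(\omega/I\omega)-1=\chi(P\otimes\omega)=\chi(P)=\ell(R/I)-r(R).
\]
Since $r(R)\geq 2$, the ideal $I$ is proper, and Lemma~\ref{lem:Semicontinuity} applies.
\end{proof}

\begin{example}
The cone over the twisted cubic has coordinate ring $\bigoplus_j\bC[u,v]_{3j}$ and canonical module $\bigoplus_j\bC[u,v]_{3j+1}$, and $r(R)=2$ at the vertex. For $I=(u^6,u^4v^2,u^2v^4,v^6)$, we have $\ell(R/I)=1+4+3=8$ and $\ell(\omega/I\omega)=2+5=7$. So Lemma~\ref{lem:Semicontinuity} recovers the reducibility of $\Hilb_8(S)$ observed in~\cite{GL}.
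\end{example}

\subsection{Counting ideals in a weighted filtration}\label{subsec:Count}

From now on, $(R,\fm)$ is the completed local ring at $p$.

\begin{definition}
A chain of ideals $R=F_0\supseteq F_1\supseteq\cdots$ is a \emph{filtration of width $w$} if $\ell(F_k/F_{k+1})=ek+O(1)$, and $\fm$ has generators $y,z,x_1,\dots,x_m$ such that
\[
(y,z)F_k\subseteq F_{k+1},\qquad x_iF_k\subseteq F_{k+w}\qquad\text{for all $i$ and $k$}.
\]
\end{definition}

\begin{example}\label{ex:Filtrations}
The powers of $\fm$ form a filtration of width $1$. Suppose that $R$ is $A[x]/(x^e+a_1x^{e-1}+\dots+a_e)$ with $a_i\in\fn^{iw}$. Then
\begin{align}\label{eq:Weighted}
F_k=\bigoplus_{i=0}^{e-1}\fn^{k-iw}x^i
\end{align}
is a filtration of width $w$, where $\fn^j=A$ for $j\leq 0$.
\end{example}

\begin{lemma}\label{lem:Count}
Let $F_\bullet$ be a filtration of width $w$. For each large $k$, there is a constructible family of ideals $F_{k+w}\subseteq I\subseteq F_k$, all of the same colength $d\leq\frac{e}{2}k^2+O(k)$, whose dimension is at least
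\begin{align}
\frac{w}{2(w+1)}\,e^2k^2-O(k).
\end{align}
\end{lemma}

\begin{proof}
The module $V=F_k/F_{k+w}$ has dimension $wek+O(1)$. It is annihilated by the $x_i$ and by $(y,z)^w$, so each of its cyclic submodules has dimension at most $\binom{w+1}{2}$.

Let $g=\lfloor ek/(w+1)\rfloor$. For $u\in V^g$, let $W_u\subseteq V$ be the submodule generated by the entries of $u$, and let $I_u\subseteq F_k$ be its preimage. On a dense open subset of $V^g$, the colength $d$ of $I_u$ is constant, and $d\leq\ell(R/F_{k+w})=\frac{e}{2}k^2+O(k)$. The fiber of $u\mapsto I_u$ through $u$ lies in $W_u^g$, and $\dim W_u\leq g\binom{w+1}{2}$. Hence the image has dimension at least
\[
g\left(\dim V-g\binom{w+1}{2}\right)=\frac{ek}{w+1}\cdot\frac{wek}{2}-O(k).\qedhere
\]
\end{proof}

\subsection{Intersections of two quadrics}

\begin{lemma}\label{lem:TwoQuadrics}
Suppose that $R$ is Gorenstein, of embedding dimension $n\geq 4$ and multiplicity $e\leq 4$. Then $\Hilb_8(S)$ is reducible.
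\end{lemma}

\begin{proof}
The quotient $\bar R$ of $R$ by two general elements of $\fm$ is a Gorenstein algebra of length $e\leq 4$ and embedding dimension $n-2\geq 2$. The square of its maximal ideal is nonzero, so $n=e=4$ and $\bar R$ has Hilbert function $(1,2,1)$. A Gorenstein ring of codimension two is a complete intersection. Thus we may write
\[
R=\bC[[x_1,\dots,x_4]]/(f_1,f_2),\qquad\bar R=R/(x_3,x_4),
\]
where $f_1$ and $f_2$ have order at least two. Let $Q$ be the span of their quadratic parts. Let $Q_t$ be the image of $Q$ under the substitution $(x_3,x_4)\mapsto(tx_3,tx_4)$. The Hilbert function of $\bar R$ shows that $Q_0$ is a two-dimensional space of quadrics in $x_1$ and $x_2$.

Let $B_1$ be the $2\times 2$ identity matrix, and let $B_2=E_{12}$ and $B_3=E_{21}$ be matrix units. Let
\[
M_i=\begin{pmatrix}0&B_i\\B_i^{T}&0\end{pmatrix},\qquad i=1,2,3,
\]
and let $W_0$ be the $7$-dimensional space of quadrics annihilated by these matrices. It contains all quadrics in $x_1$ and $x_2$, so $W_0=Q_0\oplus W'$ for some $W'$. After reordering its rows and columns, $\Omega(M_1,M_2,M_3)$ becomes
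\[
\begin{pmatrix}0&B\\-B^T&0\end{pmatrix},\qquad\text{where }B=\Omega(B_1,B_2,B_3).
\]
A vector $(v_1,v_2,v_3)$ in the kernel of $B$ satisfies $v_2=B_2v_3$, $v_1=B_3v_3$, and $[B_2,B_3]v_3=0$. The commutator $[B_2,B_3]$ is invertible, hence so is $B$.

Thus $W_0$ satisfies the hypothesis of Theorem~\ref{thm:Pfaffian}. This is an open condition, so $Q_t\oplus W'$ satisfies it for general $t\neq 0$. Undoing the substitution, we obtain a space $W\supseteq Q$ such that $(W)+(x_1,\dots,x_4)^3$ defines a scheme of length $8$ which is not smoothable in $\bA^4$. This ideal contains $f_1$ and $f_2$, so the scheme lies in $S$. It is not smoothable in $S$ by (H3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Reducible}]
Suppose that $R$ has a filtration of width $w$ with $we>2(w+1)$. For large $k$, the family in Lemma~\ref{lem:Count} then has dimension greater than $2d$, so it is not contained in $\Hilb^{\sm}_d(S)$. The inequality holds for $w=1$ and $e\geq 5$, and for $(e,w)=(3,3)$ or $(4,2)$. By Example~\ref{ex:Filtrations}, this proves (b) and (c).

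For (a), we may assume that $e\leq 4$, by (b). If $R$ is Gorenstein, apply Lemma~\ref{lem:TwoQuadrics}. Otherwise, apply Proposition~\ref{prop:NonGor}.
\end{proof}

\section{Applications to finite algebras and point loci}\label{sec:Applications}

The Hilbert function of a finite local $\bC$-algebra $(B,\fm_B)$ is $H(i)=\dim\fm_B^i/\fm_B^{i+1}$. Algebras with $H(1)\leq 2$ are smoothable by Fogarty's theorem, while those with $H(1)=3$ need not be~\cite{Iarrobino}. Theorem~\ref{thm:Double} shows that one equation of order two restores smoothability, in any length.

\begin{corollary}\label{cor:Algebras}
Let $B$ be a finite local $\bC$-algebra with $H(1)\leq 3$ and $H(2)\leq 5$. Then $\Spec B$ is smoothable in $\bA^3$.
\end{corollary}

\begin{proof}
Write $B=\bC[x,y,z]/I$, where $(x,y,z)^m\subseteq I$ for some $m\geq 3$. Since $H(2)<6$, the ideal $I$ contains an element $h_0$ of order at most two. Let $h$ be a general linear combination of $h_0,x^m,y^m,z^m$. By Bertini's theorem, the surface $h=0$ is smooth away from the origin, and so it is normal. Its multiplicity at the origin is at most two, and it contains $\Spec B$. Apply Theorem~\ref{thm:Double} to its component through the origin.
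\end{proof}

\begin{proposition}\label{prop:OrderThree}
There is an ideal of finite colength in $\bC[[x,y,z]]$ which contains an element of order $3$ and defines a scheme that is not smoothable in $\bA^3$.
\end{proposition}

\begin{proof}
Fix a large $k$. Consider the polynomials $h=x^3+a_1x^2+a_2x+a_3$, where $a_i\in\fn^{3i}$ is a polynomial of degree less than $k-3(3-i)$. They form an affine space of dimension $\frac{3}{2}k^2-O(k)$. Give each ring $A[x]/(h)$ the filtration~\eqref{eq:Weighted} with $w=3$. The $A$-module $F_k/F_{k+3}$ does not depend on $h$, and $x$ acts on it by zero. So the construction in Lemma~\ref{lem:Count} gives, for every $h$, a family of ideals with the same parameter space and the same colength $d\leq\frac{3}{2}k^2+O(k)$. Each family has dimension at least $\frac{27}{8}k^2-O(k)$.

Regard these as ideals of $\bC[[x,y,z]]$. If an ideal in the family of $h$ also contains $h'$, then $h'-h$ lies in $F_k\subset A[x]/(h)$. By the degree bounds on the coefficients, $h'=h$. Thus the families are disjoint, and their union has dimension at least $\frac{39}{8}k^2-O(k)$. For large $k$, this exceeds $3d$.
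\end{proof}

Finally, we return to associated graded ideals, the limits of point loci used in~\cite{GP,Griffin}. Let $T=\bigoplus_{j\geq 0}T_j$ be a finitely generated graded domain with $T_0=\bC$. For an ideal $I\subseteq T$, let $\gr I$ be the ideal generated by the top homogeneous components of the elements of $I$.

\begin{corollary}\label{cor:Graded}
Suppose that $S=\Spec T$ is a normal surface whose vertex is a double point. Fix $k\geq 1$ and $0\leq c\leq\dim T_k$. For a general subspace $W\subseteq T_k$ of codimension $c$, there is a point locus $X\subset S$ with $\gr I(X)=W\oplus T_{>k}$.
\end{corollary}

\begin{proof}
The singular locus of $S$ is finite and stable under scaling, so it consists of the vertex. Let $d=\dim T_{<k}+c$. Let $\mathcal{U}\subseteq\Hilb_d(S)$ be the open set of ideals $I$ such that $T_{<k}\to T/I$ is injective and $T_{\leq k}\to T/I$ is surjective. For $I\in\mathcal{U}$, we have $\gr I=W_I\oplus T_{>k}$, where $W_I$ is the projection of $I\cap T_{\leq k}$ to $T_k$.

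The map $I\mapsto W_I$ is a morphism from $\mathcal{U}$ to the Grassmannian of subspaces of codimension $c$. It is surjective, since $W\oplus T_{>k}$ lies in $\mathcal{U}$ and maps to $W$. By Theorem~\ref{thm:Double}, the point loci are dense in $\mathcal{U}$. Hence their image contains a dense open subset of the Grassmannian.
\end{proof}

For the polynomial ring in three variables, the conclusion of Corollary~\ref{cor:Graded} holds in colength at most $95$ and fails in colength $96$, see~\cite{DJNT,Iarrobino}.

\section{Final remarks}\label{sec:Final}

Theorems~\ref{thm:Double} and~\ref{thm:Reducible} decide whether all $\Hilb_d(S)$ are irreducible, except for hypersurface singularities of multiplicity three or four that are not covered by Theorem~\ref{thm:Reducible}(c). We do not know whether any of these has irreducible Hilbert schemes. The analogue of Lemma~\ref{lem:Quot} for three layers allows dimensions near $3d$, so the proof of Theorem~\ref{thm:Double} does not carry over.

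\begin{problem}
Decide whether $\Hilb_d(S)$ is irreducible for all $d$ when $S$ is the cone over a smooth plane cubic or a smooth plane quartic.
\end{problem}

Our arguments concern only the underlying topological space. For du Val singularities, reducedness is asked in~\cite[\S2.2]{Jelisiejew} and proved for $d\leq 7$ in~\cite{CY}.

\begin{problem}
Determine whether $\Hilb_d(S)$ is reduced when $S$ is a normal surface with only double points.
\end{problem}

The proof of Theorem~\ref{thm:Double} does not produce a smoothing of a given scheme, in contrast with the explicit point loci of~\cite{GP,Griffin}.

\begin{problem}
Construct explicit point loci degenerating to the schemes in Corollary~\ref{cor:Algebras}.
\end{problem}

\end{document}
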